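\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conj}[lemma]{Conjecture}

\def\R{{\mathbb R}}
\def\Vol{{\rm Vol}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Convex Corners, Difference Bodies and Symplectic Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it {\bf Abstract:} We show that all symplectic capacities
agree, up to a universal constant, on convex bodies which are
down-closed with respect to an arbitrary pair of dual cones. The tool
is a nonlinear symplectic analogue of the Rogers--Shephard inequality.
On Lagrangian products of anti-blocking bodies all capacities are
shown to be equal.}

\section{Short Introduction}

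Artstein-Avidan, Milman and Ostrover~\cite{AMO} proved that every
symplectic capacity of a convex body $K\subset\R^{2n}$ is at most a
universal constant times $(n!\,\Vol(K))^{1/n}$. For the Gromov width
this is immediate, since symplectic maps preserve volume. Their theorem
would therefore be explained by a much stronger statement, which is
still a conjecture: any two capacities of a convex body differ by at
most a universal factor. To prove such a statement one has to construct
large symplectic balls inside $K$.

This was recently done for Lagrangian products of centrally symmetric
bodies~\cite{OAI,TZ}. In~\cite{AMO} symmetry costs nothing, because
$K$ lies in a translate of its difference body $K-K$, whose volume is
controlled by the inequality of Rogers and Shephard~\cite{RS}. For
balls inside $K$ this inclusion goes the wrong way. The main idea of
this paper is an explicit nonlinear map which turns differences into
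sums, and so carries $K-K$ back into a multiple of $K$.

The method applies to {\it convex corners}. Fix any proper convex cone
$C\subset\R^n$, with dual cone $C^*$, and consider a convex body
$K\subset C\times C^*$ which is down-closed in the order defined by
$C\times C^*$. We prove that any two capacities $c,c'$ satisfy
\[ c(K)\le 325\,c'(K), \]
whatever the dimension, the cone and the body. When $C$ is the positive
orthant and $K$ is a Lagrangian product, we prove that $c(K)=c'(K)$.
We do not settle the conjecture for arbitrary convex bodies; the place
where the order structure is needed is pointed out at the end of
Section~\ref{proofsec}.

\noindent{\bf Notations:} Points of $\R^{2n}$ are written as $(q,p)$
with $q,p\in\R^n$, and $\omega=\sum dq_j\wedge dp_j$. A product
$A\times B$ of subsets of $\R^n$ is always the Lagrangian product
$\{q\in A,\ p\in B\}$. A convex body is a compact convex set with
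non-empty interior, and $A^\circ=\{y:\ip xy\le1 \text{ for all }
x\in A\}$. A diffeomorphism $\Phi$ is anti-symplectic if
$\Phi^*\omega=-\omega$.

\noindent{\bf Structure of the paper:} Section~\ref{SGB} reviews the
problem and states the results. Section~\ref{CGB} collects the facts on
convex corners that we use. The dimension-independent bound is proved
in Section~\ref{proofsec}. In Section~\ref{orth} we use a different
construction to obtain the sharp result for the orthant.

\section{Symplectic geometry background and the main results}\label{SGB}

We use the axioms of Ekeland and Hofer~\cite{EH}. Let $B^{2n}(r)$ be
the open ball of radius $r$, and let
$Z^{2n}(r)=\{q_1^2+p_1^2<r^2\}$.

\begin{definition}
A symplectic capacity is a function $c$ from subsets of $\R^{2n}$ to
$[0,\infty]$ which is monotone under inclusion, satisfies
$c(\psi(U))=|\alpha|\,c(U)$ for every diffeomorphism $\psi$ of
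$\R^{2n}$ with $\psi^*\omega=\alpha\omega$, and is normalized by
$c(B^{2n}(r))=c(Z^{2n}(r))=\pi r^2$.
\end{definition}

The {\it Gromov width} $c_B(U)$ is the supremum of $\pi r^2$ over those
$r$ for which a symplectomorphism of $\R^{2n}$ maps $B^{2n}(r)$ into
$U$. The {\it cylindrical capacity} $c^Z(U)$ is the infimum of
$\pi r^2$ over those $r$ for which a symplectomorphism maps $U$ into
$Z^{2n}(r)$. Both are capacities by Gromov's theorem~\cite{G}, and
$c_B\le c\le c^Z$ for every capacity $c$. A symplectic embedding of a
ball extends to a global symplectomorphism after restriction to any
smaller concentric ball~\cite{EH}, so embeddings suffice for lower
bounds on $c_B$.

It was long conjectured that all capacities coincide on convex bodies.
This ``strong Viterbo conjecture'' would imply Viterbo's
inequality~\cite{V}
\begin{equation}\label{vit}
c(K)^n\le n!\,\Vol(K).
\end{equation}
Haim-Kislev and Ostrover~\cite{HO} disproved both statements, using a
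Lagrangian product of two pentagons. The isomorphic version
of~(\ref{vit}) is the theorem of~\cite{AMO}. The isomorphic version of
the strong conjecture reads as follows (see~\cite{O,GO}).

\begin{conj}\label{conj}
There is a universal constant $A$ such that $c^Z(K)\le A\,c_B(K)$ for
every $n$ and every convex body $K\subset\R^{2n}$.
\end{conj}

John's ellipsoid gives this inequality with $4n^2$ in place of $A$.
For centrally symmetric bodies, Gluskin and Ostrover~\cite{GO} showed
that $c^Z$ is equivalent to the Ekeland--Hofer--Zehnder capacity, but
their argument does not produce balls. For Lagrangian products, balls
were constructed in various special symmetric families; see
\cite{LMS,RaSe,K,SL,Vi}. The general symmetric product was then
handled by the following theorem, which we shall use.

\begin{theorem}[OpenAI~\cite{OAI}]\label{polar}
For every convex body $Y=-Y$ in $\R^n$ one has
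$c_B(Y\times Y^\circ)=4$.
\end{theorem}

(The theorem is stated there for $n\ge2$; for $n=1$ the product is a
rectangle of area $4$.) Tang and Zhang~\cite{TZ} combined it with the
upper bound of~\cite{AKO} to conclude that all capacities agree on
products of two symmetric bodies. We turn to a class of bodies which
may be very far from symmetric. A closed convex cone is {\it proper}
if it has non-empty interior and contains no line. Its dual is
$C^*=\{p:\ip qp\ge0\text{ for all }q\in C\}$.

\begin{definition}
Let $C$ be a proper cone. A convex body $Q\subset C$ is a corner over
$C$ if $y\in Q$, $x\in C$ and $y-x\in C$ imply $x\in Q$. The dual
corner is $Q^\sharp=Q^\circ\cap C^*$.
\end{definition}

Corners over the orthant $\R^n_+$ are Fulkerson's anti-blocking
bodies~\cite{F}. Further examples are given in Section~\ref{CGB}. Our
main result is Conjecture~\ref{conj} for corners.

\begin{theorem}\label{main}
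Let $C\subset\R^n$ be any proper cone, and let $K\subset\R^{2n}$ be
any corner over $C\times C^*$. Then
\[ c^Z(K)\le 325\,c_B(K). \]
If $K$ is a Lagrangian product, the constant may be replaced by
$325/4$.
\end{theorem}

The proof also gives the following symplectic counterpart of the
Rogers--Shephard inequality.

\begin{theorem}\label{SRS}
Let $Q$ be a corner over a proper cone, and let $K=Q\times Q^\sharp$.
Then there is a symplectomorphism of $\R^{2n}$ which maps $K-K$ into
$19K$.
\end{theorem}

For the orthant we obtain the strong Viterbo conjecture itself.

\begin{theorem}\label{sharp}
Let $Q,T\subset\R^n_+$ be anti-blocking bodies. Then every symplectic
capacity satisfies
\[ c(Q\times T)=\max\{\kappa>0:\ \kappa Q^\sharp\subset T\}. \]
In particular, $(\ref{vit})$ holds for $Q\times T$. Moreover,
$c^Z(K)\le4\,c_B(K)$ for every anti-blocking body $K\subset\R^{2n}_+$.
\end{theorem}

\noindent{\bf Remark:} These results cannot be obtained by inscribing
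a symmetric body, and in particular not by linear images of the ball.
Let $Q$ be anti-blocking, and let $S\subset Q\times Q^\sharp$ be
symmetric about a point $(q,p)$. The projection of $S$ to the $j$-th
coordinate plane lies in $[0,2q_j]\times[0,2p_j]$, and
$\sum q_jp_j\le1$. Hence $c^Z(S)\le4/n$, whereas
$c_B(Q\times Q^\sharp)=1$.

\section{Convex geometry background: corners over a cone}\label{CGB}

For anti-blocking bodies and their volume inequalities we refer
to~\cite{ASS}, where a related notion for other cones is also studied.
Corners over the cone of positive semidefinite matrices are the
non-commutative convex corners of quantum information
theory~\cite{BTW}. Every convex body in $\R^{n-1}$ is the base of a
corner in $\R^n$, namely of the pyramid over it. More generally, any
compact convex subset $A$ of $C$ which meets the interior of $C$
generates the corner $C\cap(A-C)$.

Let $Q$ be a corner over $C$. Then $Q^\sharp$ is a corner over $C^*$:
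it is clearly down-closed, it is bounded because $Q$ contains an
interior point of $C$, and it has interior points because $Q$ is
bounded and $C^*$ is proper. Set
\[ N(q)=\max_{b\in Q^\sharp}\ip qb,\qquad
   N^\sharp(p)=\max_{a\in Q}\ip ap . \]
These are non-negative sublinear functions on $\R^n$, vanishing on
$-C$ and on $-C^*$ respectively. The following duality is standard.

\begin{lemma}\label{dual}
One has $Q^{\sharp\sharp}=Q$. Consequently $q\in N(q)\,Q$ for every
$q\in C$, and $p\in N^\sharp(p)\,Q^\sharp$ for every $p\in C^*$.
\end{lemma}

\noindent{\bf Proof.} The set $Q-C$ is closed and convex, contains the
origin, and has polar $Q^\sharp$. Hence $(Q^\sharp)^\circ=Q-C$, and
$Q^{\sharp\sharp}=(Q-C)\cap C=Q$ by the definition of a corner. Thus
$Q=C\cap\{N\le1\}$ and $Q^\sharp=C^*\cap\{N^\sharp\le1\}$. The rest
follows by homogeneity and boundedness. $\hfill\square$

For corners $Q$ over $C$ and $T$ over $C^*$, let
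\[ \kappa(Q,T)=\max\{\kappa>0:\kappa Q^\sharp\subset T\}
 =\Big(\max_{u\in Q^\sharp,\ v\in T^\sharp}\ip uv\Big)^{-1}, \]
where the second equality holds because $T=T^{\sharp\sharp}$. The next
lemma reduces our theorems to the product of a corner with its dual.
Its upper bound is the usual projection argument, as in~\cite{AKO}.

\begin{lemma}\label{reduce}
With $\kappa=\kappa(Q,T)$ one has
\[ \kappa\,c_B(Q\times Q^\sharp)\le c_B(Q\times T)\le
   c^Z(Q\times T)\le\kappa . \]
Moreover, for every corner $K$ over $C\times C^*$ there are corners
$Q$ over $C$ and $T$ over $C^*$ with $K\subset Q\times T\subset2K$.
\end{lemma}

\noindent{\bf Proof.} For $s,t>0$ the body $sQ\times tQ^\sharp$ is a
linear symplectic image of $\sqrt{st}\,(Q\times Q^\sharp)$. Since
$\kappa Q^\sharp\subset T$, the first inequality follows.

Choose $u\in Q^\sharp$ and $v\in T^\sharp$ with $\ip uv=1/\kappa$. The
functions $\ip qu$ and $\kappa\ip vp$ form the first conjugate pair of
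a linear symplectic coordinate system. On $Q\times T$ they take values
in $[0,1]$ and $[0,\kappa]$ respectively. An area preserving
diffeomorphism of the plane maps this rectangle into any given disc of
area greater than $\kappa$. Hence $c^Z(Q\times T)\le\kappa$.

Finally, if $(q,p)\in K$ then $(q,0)$ and $(0,p)$ belong to $K$. So
the two projections $Q,T$ of $K$ are also sections of $K$, and are
corners. The inclusion $Q\times T\subset2K$ follows from convexity.
$\hfill\square$

\section{Proof of the Main Result}\label{proofsec}

We begin with the map which turns differences into sums. Consider two
Lagrangian submanifolds of $\R^{2n}$, the graphs of $\nabla f$ and of
$-\nabla g$, where $f$ and $g$ are convex. One is spacelike and the
other timelike for the quadratic form $\ip qp$. Such pairs appear in
Kuperberg's work on the Mahler conjecture~\cite{Ku}, where the volume
of their join is estimated. We use instead the following symplectic
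property.

\begin{lemma}\label{sumdiff}
Let $f,g:\R^n\to\R$ be smooth functions whose Hessians are bounded
below by a positive multiple of the identity. Then
\begin{align*}
D(a,u)&=\big(a-u,\ \nabla f(a)+\nabla g(u)\big),\\
S(a,u)&=\big(a+u,\ \nabla f(a)-\nabla g(u)\big)
\end{align*}
are diffeomorphisms of $\R^{2n}$, and $\Phi=S\circ D^{-1}$ is
anti-symplectic.
\end{lemma}

\noindent{\bf Proof.} The equation $D(a,u)=(q,p)$ says that $a=q+u$
and that $u$ is a critical point of
\begin{equation}\label{min}
u\mapsto f(q+u)+g(u)-\ip up .
\end{equation}
This function is strongly convex. It therefore has exactly one
critical point, its minimum, which depends smoothly on $(q,p)$ by the
implicit function theorem. The same argument applies to $S$, with the
function $f(q-u)+g(u)+\ip up$.

Write $b=\nabla f(a)$ and $v=\nabla g(u)$. Since Hessians are
symmetric, $\sum da_j\wedge db_j=\sum du_j\wedge dv_j=0$. Only the
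mixed terms survive, and
\[ D^*\omega=\sum_j\,(da_j\wedge dv_j-du_j\wedge db_j)=-S^*\omega . \]
$\hfill\square$

For compact sets $E,F\subset\R^{2n}$, write $E\preceq F$ if for every
neighborhood of $F$ there is a symplectic or anti-symplectic
diffeomorphism of $\R^{2n}$ mapping $E$ into that neighborhood. This
relation is transitive, by the continuity of the maps involved. If $F$
is a convex body, then
\begin{equation}\label{mono}
E\preceq F\quad\Longrightarrow\quad c_B(E)\le c_B(F),
\end{equation}
because the dilates of $F$ about an interior point, by factors greater
than $1$, are neighborhoods of $F$.

The next proposition moves one factor of a product into a cone. It is
essential that the other factor moves only by an element of the dual
cone.

\begin{proposition}\label{fold}
Let $Q$ be a corner over $C$. Let $A,B\subset\R^n$ be compact sets and
$w,r\ge0$ numbers such that, for all $q\in A$ and $p\in B$,
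\[ N(q)+N(-q)\le w,\qquad N^\sharp(p)\le1,\qquad N^\sharp(-p)\le r . \]
Then $A\times B\ \preceq\ (A+4wQ)\times(4+r)Q^\sharp$.
\end{proposition}

\noindent{\bf Proof.} Let $d(u)$ be the Euclidean distance from $u$ to
$C$. For small $\delta>0$, let $\rho$ be an even smooth probability
density supported in the ball of radius $\delta^2$. We apply
Lemma~\ref{sumdiff} to
\[ f(a)=2\,(N*\rho)(a)+\tfrac\delta2|a|^2,\qquad
   g(u)=\tfrac1\delta\,(d*\rho)(u)+\tfrac\delta2|u|^2 . \]
Below, the constants in $O(\delta)$ may depend on $Q,A,B,w$, but not on
$\delta$ or on the point $(q,p)\in A\times B$.

Let $(a,u)=D^{-1}(q,p)$, so that $a=q+u$ and $u$ minimizes~(\ref{min}).
Jensen's inequality gives $f\ge2N$ and $g\ge d/\delta$. Since $N$ and
$d$ are Lipschitz, we also have $f(q)\le2N(q)+O(\delta)$ and
$g(0)\le\delta$. Comparing the values of~(\ref{min}) at $u$ and at
$0$, and using $N(q+u)\ge N(u)-N(-q)$, we obtain
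\begin{equation}\label{key}
2N(u)-\ip up+\frac{d(u)}\delta\le 2w+O(\delta).
\end{equation}
Let $u_0$ be the point of $C$ nearest to $u$. By Lemma~\ref{dual} we
have $u_0\in N(u_0)Q$, and therefore
$\ip{u_0}p\le N(u_0)N^\sharp(p)\le N(u_0)$. Let $L$ be a common
Lipschitz constant for the functions $2N-\ip\cdot p$ with $p\in B$.
Then~(\ref{key}) implies
\[ N(u_0)+\Big(\frac1\delta-L\Big)|u-u_0|\le2w+O(\delta). \]
Thus $|u-u_0|=O(\delta)$ and $u_0\in(2w+O(\delta))Q$. In particular $u$
and $a$ stay bounded as $\delta\to0$. The first component of
$\Phi(q,p)$ is $a+u=q+2u$, so it lies within distance $O(\delta)$ of
$A+4wQ$.

We turn to the second component. Wherever they exist, the gradients of
$N$ lie in $Q^\sharp$ and those of $d$ lie in $-C^*$. Both sets are
closed and convex, so the same holds after convolution with $\rho$.
Hence
\[ \nabla f(a)=2b+O(\delta),\qquad \nabla g(u)=-v+O(\delta) \]
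for some $b\in Q^\sharp$ and $v\in C^*$. It follows that
$p=2b-v+O(\delta)$, and that the second component of $\Phi(q,p)$ is
$2b+v+O(\delta)$. Now $2b+v$ belongs to $C^*$, and
\[ N^\sharp(2b+v)\le N^\sharp(4b-p)+O(\delta)\le4+r+O(\delta). \]
By Lemma~\ref{dual}, the second component lies within distance
$O(\delta)$ of $(4+r)Q^\sharp$. Since $\delta$ is arbitrarily small,
the proposition follows. $\hfill\square$

We now apply the proposition twice, once to each factor.

\medskip
\noindent{\bf Proof of Theorems~\ref{main} and~\ref{SRS}.} Let $Q$ be a
corner over $C$, and consider the symmetric convex bodies
\[ Y=\{q:\ N(q)\le1,\ N(-q)\le1\},\qquad
   Z=\{p:\ N^\sharp(p)\le1,\ N^\sharp(-p)\le1\}. \]
Since $N$ vanishes on $-C$ and $N^\sharp$ vanishes on $-C^*$, we have
\begin{equation}\label{incl}
Q-Q\subset Y,\qquad
Y^\circ={\rm conv}(Q^\sharp\cup-Q^\sharp)\subset Q^\sharp-Q^\sharp
\subset Z .
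\end{equation}
Proposition~\ref{fold}, with $w=2$ and $r=1$, gives
\[ Y\times Z\ \preceq\ (Y+8Q)\times5Q^\sharp . \]
The symplectic map $(q,p)\mapsto(p,-q)$ takes the last body to
$A\times B$, where $A=5Q^\sharp$ and $B=Y-8Q$. For $x\in A$ and
$y\in B$ we have
\[ N^\sharp(x)+N^\sharp(-x)\le5,\qquad N(y)\le1,\qquad N(-y)\le9 . \]
We may therefore apply Proposition~\ref{fold} to the corner $Q^\sharp$
over $C^*$, whose dual is $Q$, with $w=5$ and $r=9$. This yields
\[ A\times B\ \preceq\ (5Q^\sharp+20Q^\sharp)\times13Q
   =25Q^\sharp\times13Q . \]
Exchanging the two factors and rescaling them, we arrive at
\begin{equation}\label{final}
Y\times Z\ \preceq\ \sqrt{325}\,(Q\times Q^\sharp).
\end{equation}

By~(\ref{incl}), the difference body of $Q\times Q^\sharp$ is contained
in $Y\times Z$. As $\sqrt{325}<19$, a translate of
$19(Q\times Q^\sharp)$ is a neighborhood of the right hand side
of~(\ref{final}). If the map provided by~(\ref{final}) is
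anti-symplectic, we precompose it with $(q,p)\mapsto(q,-p)$, which
preserves $Y\times Z$. This proves Theorem~\ref{SRS}.

Next, $Y\times Y^\circ\subset Y\times Z$ by~(\ref{incl}). Combining
Theorem~\ref{polar} with (\ref{mono}) and~(\ref{final}), we get
\[ c_B(Q\times Q^\sharp)\ge\frac4{325}. \]
By Lemma~\ref{reduce}, $c^Z(Q\times T)\le\frac{325}4\,c_B(Q\times T)$
for every corner $T$ over $C^*$. For a general corner $K$ over
$C\times C^*$, choose $Q$ and $T$ with $K\subset Q\times T\subset2K$.
Then
\[ c^Z(K)\le c^Z(Q\times T)\le\tfrac{325}4\,c_B(2K)=325\,c_B(K), \]
which proves Theorem~\ref{main}. $\hfill\square$

\medskip
\noindent{\bf Remark:} The second application of
Proposition~\ref{fold} does not undo the first, because it moves the
factor which is already inside $C^*$ by an element of $C^*$. In other
words, the inner normals of each of the two cones lie in the other. We
do not know a substitute for this property in a general convex body,
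or even in a general Lagrangian product.

\section{The Orthant: Equality of All Capacities}\label{orth}

In this section $C=\R^n_+$, and Theorem~\ref{polar} is not used. We
place each Lagrangian torus of the ball on the boundary of a product of
rectangles. Planar maps of this kind were used in~\cite{LMS,K}. Here the
sides of each rectangle depend on all the action variables. They are
given by a smooth form of Lozanovskii's factorization~\cite{Lo}, and
the resulting error in the symplectic form is removed by Moser's
method~\cite{M}.

Let $P=(0,\infty)^n$ and $\Delta=\{I\in P:\sum I_j<1\}$.

\begin{lemma}\label{loz}
Let $Q$ be an anti-blocking body and $\eps>0$. There are smooth maps
$\alpha,\beta:\Delta\to P$ with the following properties.
\begin{enumerate}
\item[(i)] $\alpha_j(I)\beta_j(I)=I_j$ for all $j$,
$\alpha(I)\in(1+\eps)Q$, and $\beta(I)\in Q^\sharp$.
\item[(ii)] $\ip{\alpha(I)-\alpha(I')}{\beta(I)-\beta(I')}>0$ for
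$I\ne I'$, and $\ip{d\alpha(\xi)}{d\beta(\xi)}>0$ for every tangent
vector $\xi\neq0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Choose non-zero points
$b_1,\dots,b_m\in Q^\sharp$ which span $\R^n$ and are sufficiently
dense in $Q^\sharp$, and then a large $k\ge2$, so that
\[ M(a)=\Big(\frac1m\sum_{i=1}^m\ip a{b_i}^k\Big)^{1/k}
\quad\text{satisfies}\quad M\le N\le(1+\eps)M\ \text{ on }\R^n_+ . \]
The function $\varphi=M^2/2$ is smooth on $P$. Its Hessian there is
positive definite, since this is true of the squared $\ell_k$-norm at
vectors with positive coordinates, and the $b_i$ span $\R^n$.

For $I\in\Delta$, the strictly convex function
$\varphi(a)-\sum I_j\log a_j$ tends to $+\infty$ at $\partial P$ and at
infinity. Let $\alpha(I)$ be its minimum point, which depends smoothly
on $I$, and set $\beta=\nabla\varphi(\alpha)$. The critical point
equation is $\alpha_j\beta_j=I_j$. By Euler's identity,
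$M(\alpha)^2=\sum I_j<1$, so $\alpha\in(1+\eps)Q$. For $q\in Q$ we have
$\ip q\beta\le M(\alpha)M(q)\le1$, so $\beta\in Q^\sharp$. This
proves~(i). Since $I_j=\alpha_j\partial_j\varphi(\alpha)$, the map
$\alpha$ is an injective immersion, and (ii) follows from the positive
definiteness of the Hessian. $\hfill\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{sharp}.} By Lemma~\ref{reduce},
all the assertions follow once we show that
$c_B(Q\times Q^\sharp)\ge1$. Fix $\eps>0$, and take $\alpha,\beta$ from
Lemma~\ref{loz}.

Round off the four vertices of the square $[-\eps,1]^2$, away from the
coordinate axes, to obtain a smooth convex domain $W$ of area
$\sigma>1$. Let $h$ be the positively $2$-homogeneous function with
$W=\{h\le1\}$. On $\R^2\setminus\{0\}$ it is smooth, and
\begin{equation}\label{h}
x\,h_x\ge0,\qquad y\,h_y\ge0,\qquad x\,h_x+y\,h_y=2h .
\end{equation}
On this punctured plane we have action-angle coordinates $I=h$ and
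$\theta\in\R/\sigma\mathbb Z$, with $dx\wedge dy=dI\wedge d\theta$ and
$\partial_\theta=(-h_y,h_x)$. By~(\ref{h}),
\begin{equation}\label{mtheta}
|\partial_\theta(xy)|=|x\,h_x-y\,h_y|\le2I .
\end{equation}
Let $X$ be the set of $n$-tuples of non-zero points $(x_j,y_j)$ whose
actions $I_j=h(x_j,y_j)$ satisfy $\sum I_j<1$. Thus
$X\cong\Delta\times(\R/\sigma\mathbb Z)^n$, with the form
$\omega_0=\sum dI_j\wedge d\theta_j$. It contains
$\Delta\times(0,1)^n$, into which every ball of capacity less than $1$
embeds symplectically (see~\cite{T,LMS}).

Put $s_j(I)=\frac12\log(\alpha_j/\beta_j)$, and define
$\Psi:X\to\R^{2n}$ by
\[ q_j=e^{s_j(I)}x_j,\qquad p_j=e^{-s_j(I)}y_j . \]
Since $\alpha_j\beta_j=I_j$, the image point satisfies
\begin{equation}\label{curve}
h\big(q_j/\alpha_j(I),\ p_j/\beta_j(I)\big)=1,\qquad j=1,\dots,n .
\end{equation}
In particular $-\eps\alpha_j\le q_j\le\alpha_j$ and
$-\eps\beta_j\le p_j\le\beta_j$. As $Q$ and $Q^\sharp$ are down-closed,
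$\Psi(X)$ lies within distance $O(\eps)$ of $Q\times Q^\sharp$.

{\it The map $\Psi$ is injective.} Suppose that two points with actions
$I\ne I'$ have the same image. By Lemma~\ref{loz}(ii), after exchanging
$I$ and $I'$ if necessary, there is an index $j$ with
$\alpha_j(I)>\alpha_j(I')$ and $\beta_j(I)>\beta_j(I')$. By~(\ref{h}),
multiplying the two arguments of $h$ by factors in $(0,1)$ strictly
decreases a positive value of $h$. So~(\ref{curve}) cannot hold for both
$I$ and $I'$. Hence $I=I'$, and then the two points coincide.

{\it The form $\Psi^*\omega$ is equivalent to $\omega_0$.} Let
$m_j=x_jy_j$, and set
\[ \omega_t=\omega_0+t\sum_j ds_j\wedge dm_j,\qquad 0\le t\le1 . \]
A direct computation gives $\Psi^*\omega=\omega_1$. Up to terms of the
form $dI_i\wedge dI_j$, we have $\omega_t=\sum\gamma_j\wedge d\theta_j$,
where
\[ \gamma_j=dI_j+t\,(\partial_{\theta_j}m_j)\,ds_j . \]
Thus $\omega_t$ vanishes on the tori $\{I={\rm const}\}$, and it is
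non-degenerate provided that no non-zero vector $\xi$ tangent to
$\Delta$ is annihilated by all the $\gamma_j$. Given $\xi\ne0$, write
$\eta_j=d\log\alpha_j(\xi)$ and $\zeta_j=d\log\beta_j(\xi)$. Then
\[ dI_j(\xi)=I_j(\eta_j+\zeta_j),\qquad
   ds_j(\xi)=\tfrac12(\eta_j-\zeta_j). \]
By Lemma~\ref{loz}(ii) there is an index $j$ with $\eta_j\zeta_j>0$.
For this index, (\ref{mtheta}) gives
\[ |\gamma_j(\xi)|\ge
   I_j\big(|\eta_j+\zeta_j|-|\eta_j-\zeta_j|\big)>0 . \]
So every $\omega_t$ is symplectic. In particular $\Psi$ is a local
diffeomorphism, and hence an embedding.

Define the vector field $V_t$ by
$\iota_{V_t}\omega_t=\sum m_j\,ds_j$. The right hand side vanishes on
the tori $\{I={\rm const}\}$, which are Lagrangian for $\omega_t$.
Therefore $V_t$ is tangent to these compact tori, and its flow $\psi_t$
is defined on all of $X$ for $0\le t\le1$. Since
$d\iota_{V_t}\omega_t=-\frac{d}{dt}\omega_t$, we get
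$\psi_1^*\omega_1=\omega_0$.

Thus $\Psi\circ\psi_1$ is a symplectic embedding of $(X,\omega_0)$ into
an $O(\eps)$-neighborhood of $Q\times Q^\sharp$. Letting $\eps\to0$
gives $c_B(Q\times Q^\sharp)\ge1$, and the proof is complete.
$\hfill\square$

\medskip
\noindent{\bf Remark:} Comparing volumes in the case $T=Q^\sharp$, one
recovers the sharp inequality $\Vol(Q)\Vol(Q^\sharp)\ge1/n!$ of
Saint-Raymond~\cite{SR}.

\end{document}
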